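\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CM}{\mathbb{CM}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cotor}{\mathrm{Cotor}}
\newcommand{\ot}{\otimes}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Bialgebra Cyclic Cohomology as Hopf Cyclic Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Hopf cyclic cohomology originates in the work of Connes and Moscovici on the transverse index theorem \cite{CM}. Hajac, Khalkhali, Rangipour and Sommerh\"auser \cite{HKRS} extended it to module coalgebras, with coefficients in stable anti-Yetter--Drinfeld (SaYD) modules. Kaygun \cite[Theorem 4.4]{K1} then constructed a cocyclic module $\CM_*(X,Y)$ for a module coalgebra $X$ over any bialgebra $B$ and any stable module/comodule $Y$. He identified it with the Hopf cyclic module when $X=B$ is a Hopf algebra and $Y$ is SaYD. The construction was later freed of the stability assumption \cite{KK,K2}. Hassanzadeh, Kucerovsky and Rangipour \cite[\S2.3]{HKR} extended the identification to coefficients which satisfy the anti-Yetter--Drinfeld (aYD) identity after acting on $X$. They also remark that for general coefficients one cannot rely on the usual homological algebra to compute Kaygun's theory.

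We remove every condition on $Y$ from the identification. Let $H$ be a Hopf algebra with bijective antipode. To an arbitrary module/comodule $Y$ we attach an explicit complex $\M(Y)$ of aYD modules, stable up to homotopy and independent of $X$. We prove that
\[
HC^*_{\CM}(X,Y)\cong HC^*_H(X,\M(Y))
\]
for every principal $H$--module coalgebra $X$, in any characteristic. The right side is Hopf cyclic cohomology. The principal module coalgebras are the faithfully coflat Galois coextensions, and they include $X=H$. The theorem also holds for every bialgebra acting on $X$ through $H$, and for every finite dimensional bialgebra acting on itself. It gives a spectral sequence from Hochschild cohomology with ordinary SaYD coefficients to the Hochschild cohomology of $\CM_*(X,Y)$.

One might hope for more: a single SaYD module in place of a complex, all module coalgebras, and a reduction of every bialgebra to its Hopf envelope. We disprove each of these. In particular, a stable $Y$ admits a natural comparison for all $X$ if and only if it is aYD. We do not decide whether a single non-principal $X$ can satisfy the theorem for all $Y$.

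Our coefficient complexes are a module version of Shapiro's mixed aYD contramodules \cite{Sh}. We pair them with $X$ by taking the diagonal of a cylindrical object, as in \cite{GJ,AK}. The main tool is the dual of a strong connection \cite{BH}. Strong connections are used to build maps of cyclic complexes in \cite{BH,HM}, and Galois extensions are related to SaYD modules in \cite{JS}. Our homotopy is modelled on the usual proof of Morita invariance \cite{Lo}.

The paper is organized as follows. Section~\ref{conv} fixes notation and Section~\ref{old} puts Kaygun's complex in the form we need. Section~\ref{new} constructs $\M(Y)$ and proves its universal property. The main result is Theorem~\ref{main} in Section~\ref{comparison}. Section~\ref{limits} treats non-principal module coalgebras and general bialgebras. In Section~\ref{computations} we give a closed answer for the quantum group example of \cite[\S6.2]{K1}, and show that $\M(Y)$ can have cohomology in arbitrarily high degrees.

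\section{Notation and conventions}\label{conv}

We work over a field $k$. Throughout, $B$ is a bialgebra with augmentation ideal $B^+$, and $H$ is a Hopf algebra with bijective antipode $S$. We use Sweedler's notation and write coactions as $\rho(y)=y_{(-1)}\ot y_{(0)}$. A \emph{module/comodule} is a left module and left comodule, with no compatibility. It is \emph{stable} if $y_{(-1)}y_{(0)}=y$.

A para-cocyclic object satisfies all the identities of a cocyclic object except possibly $t^{n+1}=\id$ in degree $n$. The cofaces $\partial_0,\dots,\partial_n$ on degree $n$ are called \emph{inner}, and $\partial_{n+1}=t\partial_0$. A map of cocyclic modules which is bijective on Hochschild cohomology $HH^*$ is bijective on $HC^*$ and $HP^*$, by Connes' exact sequence \cite{Lo}.

For a left $B$--module coalgebra $X$ and a comodule $Y$, the spaces $\T_n(X,Y)=X^{\ot n+1}\ot Y$ form a para-cocyclic module. The inner coface $\partial_i$ applies $\Delta$ to $x^i$, the codegeneracy $\sigma_i$ applies $\epsilon$ to $x^{i+1}$, and
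\[
t(x^0\ot\cdots\ot x^n\ot y)=x^1\ot\cdots\ot x^n\ot y_{(-1)}x^0\ot y_{(0)}.
\]
This $t$ is the operator $\tau^{-1}$ of \cite{K1}. We put $X^\natural=\T_*(X,k)$. If $Y$ is also a module, $B$ acts diagonally on $\T_n$. We write $h^{[i]}$ for the element $1\ot\cdots\ot h\ot\cdots\ot1$ with $h$ in position $i$, counting from $0$. An element of $H$ without superscript acts diagonally.

When $B=H$ we regard $Y$ as a right module by $yh=S(h)y$. Then $\T_n/H^+\T_n=Y\ot_HX^{\ot n+1}$, and stability means that $\varsigma(y):=y_{(0)}y_{(-1)}$ equals $y$. We call $Y$ \emph{aYD} if
\[
D(y,h):=\rho(yh)-S(h_{(3)})y_{(-1)}h_{(1)}\ot y_{(0)}h_{(2)}
\]
vanishes identically. For an aYD module $M$ the structure maps descend to $C_n(X,M)=M\ot_HX^{\ot n+1}$, and $t^{n+1}=\varsigma\ot\id$ there \cite{HKRS}. If $M$ is SaYD, this is the Hopf cyclic module. For $X=H$ its Hochschild complex is the cobar complex computing $\Cotor^*_H(k,M)$.

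For a right $H$--module $W$, the space $H\ot W$ is an aYD module with
\begin{equation}\label{cofree}
\rho=\Delta\ot\id,\qquad (a\ot w)h=S(h_{(3)})ah_{(1)}\ot wh_{(2)}.
\end{equation}
It is cofree: for an aYD module $M$, the rule $f\mapsto(\id\ot f)\rho$ identifies the $H$--linear maps $M\to W$ with the aYD maps $M\to H\ot W$. The inverse is composition with $\epsilon\ot\id$.

\section{The bialgebra cyclic complex}\label{old}

\begin{defn}[\cite{K1,KK,K2}]
For a $B$--module coalgebra $X$ and any module/comodule $Y$, let
\[
\CM_n(X,Y)=\T_n\Big/\Big(\sum_{j\ge0}t^jB^+\T_n+(t^{n+1}-\id)\T_n\Big).
\]
Its Hochschild and cyclic cohomology are written $HH^*_{\CM}(X,Y)$ and $HC^*_{\CM}(X,Y)$.
\end{defn}

This is a cocyclic module. Indeed, let $\epsilon_i:\T_{n+1}\to\T_n$ apply the counit to $x^i$. The inner cofaces and the $\epsilon_i$ are $B$--linear. They can be moved past $t$ by
\[
\partial_it=t\partial_{i+1}\ (i<n),\quad \partial_nt=t^2\partial_0,\quad
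\epsilon_it=t\epsilon_{i+1}\ (i\le n),\quad \epsilon_{n+1}t=\epsilon_0,
\]
and the operators $t^{n+1}$ commute with all structure maps.

If $Y$ is stable, then $t^{n+1}(\mathbf x\ot y)=y_{(-1)}\cdot(\mathbf x\ot y_{(0)})$, so $(t^{n+1}-\id)\T_n\subseteq B^+\T_n$. In this case
\begin{equation}\label{stable}
\CM_n(X,Y)=\T_n\Big/\sum_{j=0}^nt^jB^+\T_n .
\end{equation}
This is the module of \cite{K1}: for $b\in B^+$, the commutator $[b,t^j]$ agrees with $-t^jb$ modulo $B^+\T_n$.

\begin{defn}
Let $A$ be a bialgebra, so that $A^\natural$ is a cocyclic algebra. A right \emph{$A^\natural$--module} is a cocyclic module $Z$ with a right action of $A^{\ot n+1}$ on each $Z_n$, such that $f(zu)=f(z)f(u)$ for every structure map $f$. Left modules are defined in the same way. For a right module $Z$ and a left module $L$, the spaces $Z_n\ot_{A^{\ot n+1}}L_n$ form a cocyclic module $Z\ot_{A^\natural}L$.
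\end{defn}

\begin{lem}\label{tensor}
Let $B\to A$ be a map of bialgebras. Then $\CM_*(A,Y)$ is a right $A^\natural$--module, and for every $A$--module coalgebra $X$,
\[
\CM_*(X,Y)=\CM_*(A,Y)\ot_{A^\natural}X^\natural .
\]
\end{lem}
\begin{proof}
We have $\T_n(X,Y)=\T_n(A,Y)\ot_{A^{\ot n+1}}X^{\ot n+1}$. Right multiplication commutes with the action of $B$, and $t(vu)=t(v)t(u)$. So the relations in $\T_n(A,Y)$ form a right submodule. Their products with $X^{\ot n+1}$ span the relations in $\T_n(X,Y)$.
\end{proof}

Given a bialgebra map $B\to H$, we write $Z(Y)$ for the $H^\natural$--module $\CM_*(H,Y)$.

\begin{lem}\label{low}
Let $B=H$ and let $Y$ be stable. Then $Z(Y)_0=Y$ and $Z(Y)_1=(H\ot Y)/N$. Here $N$ is the submodule generated by the elements $D(y,h)$ under the right action
\[
(v\ot y)(u\ot u')=S(u_{(2)})vu'\ot yu_{(1)}
\]
of $H\ot H$. In particular, $N=0$ if and only if $Y$ is aYD.
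\end{lem}
\begin{proof}
Use \eqref{stable}, and identify $Y\ot_H(H\ot H)$ with $H\ot Y$ by $y\ot u\ot v\mapsto S(u_{(2)})v\ot yu_{(1)}$. This gives the stated action. The right module $H^+\T_1$ is generated by the elements $yh\ot1\ot1-y\ot h_{(1)}\ot h_{(2)}$, and $t$ sends these to $D(y,h)$.
\end{proof}

\begin{prop}\label{envelope}
Assume one of the following.
\begin{enumerate}
\item[(i)] $B$ is finite dimensional and $H$ is its Hopf envelope.
\item[(ii)] $H=B[g^{-1}]$ for a central group-like element $g$ which acts locally finitely on $Y$.
\end{enumerate}
Then $\CM_*(X,Y)\to\CM_*(H\ot_BX,Y)$ is an isomorphism for every $B$--module coalgebra $X$.
\end{prop}
\begin{proof}
It suffices to show that the right action of $B^{\ot n+1}$ on $\CM_n(B,Y)$ extends to $H^{\ot n+1}$. Indeed, $B\to H$ is a surjection or a localization, so $W\ot_BH=W$ for every right $H$--module $W$, and Lemma~\ref{tensor} with $A=B$ applies.

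(i) By \cite{AMS}, the Hopf envelope of a finite dimensional bialgebra is its quotient by $\{b: b\ot1\in(B\ot B)B^+\}$. Finite dimensional Hopf algebras have bijective antipodes, so $H^{\rm op}$ is the envelope of $B^{\rm op}$. Hence $H=B/I$ with $I\ot1\subseteq B^+(B\ot B)$. It follows that $I\ot W\subseteq B^+(B\ot W)$ for every left module $W$. Taking $W=B^{\ot n}\ot Y$, we see that $I$ acts by zero on $\CM_n(B,Y)$ in position $0$. The bijection $t$ permutes the positions cyclically, so the same holds in every position.

(ii) On $\T_n(B,Y)$ let $G=g^{[0]}\cdots g^{[n]}$, and let $u$ be the action of $g$ on $Y$. These commute, and $Gu$ is the diagonal action of $g$. Any $v\in\T_n$ satisfies an equation $\sum_{i=0}^dc_iu^iv=0$ with $c_d=1$. Multiplying by $G^d$ gives $\sum_ic_iG^{d-i}v\in B^+\T_n$. So every element of $\CM_n(B,Y)$ is killed by a polynomial in $G$ with constant term $1$. Hence $G$, and with it each $g^{[i]}$, acts bijectively.
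\end{proof}

Case (ii) covers the bialgebras of quantum matrices with any finite dimensional $Y$.

\section{A coefficient complex for arbitrary module/comodules}\label{new}

\begin{defn}
A \emph{coefficient complex} over $H$ is a para-cocyclic object $(\E,\tau)$ in the category of aYD modules such that $\tau^{n+1}\varsigma=\id$ on $\E_n$. For an $H$--module coalgebra $X$, let $C_*(X,\E)$ be the diagonal of the bi-para-cocyclic module $C_q(X,\E_p)$. Thus
\[
C_n(X,\E)=\E_n\ot_HX^{\ot n+1}.
\]
It is cocyclic, because $t^{n+1}=\tau^{n+1}\varsigma\ot\id$. We write $HH^*_H(X,\E)$ and $HC^*_H(X,\E)$ for its cohomology.
\end{defn}

A SaYD module is a constant coefficient complex, and for it we recover the definition of \cite{HKRS}. On the Hochschild complex of a para-cocyclic module with invertible $\tau$, the operator $\tau^{n+1}$ is homotopic to the identity \cite{GJ}. So the cohomology modules of any coefficient complex are SaYD.

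\begin{defn}
Let $Z$ be a right $H^\natural$--module. Let $\M(Z)_n=H\ot Z_n$ be the cofree aYD module \eqref{cofree} on the diagonal action of $H$ on $Z_n$. The inner cofaces and the codegeneracies are $\id\ot\partial_i$ and $\id\ot\sigma_i$, and
\[
\tau(a\ot z)=a_{(1)}\ot t(z)\,S^{-1}(a_{(2)})^{[n]}.
\]
For a module/comodule $Y$ we put $\M(Y)=\M(Z(Y))$.
\end{defn}

\begin{lem}
$\M(Z)$ is a coefficient complex.
\end{lem}
\begin{proof}
The coalgebra $H$ is an $H^{\rm cop}$--module coalgebra under $g\cdot h=hS^{-1}(g)$. Form the para-cocyclic module $P=\T_*(H,H)$ over $H^{\rm cop}$, with the regular comodule as coefficient. Its cyclic operator is
\[
h^0\ot\cdots\ot h^n\ot a\longmapsto h^1\ot\cdots\ot h^n\ot h^0S^{-1}(a_{(2)})\ot a_{(1)}.
\]
The structure maps of $P$ are compatible with left multiplication by $H^\natural$, and $\M(Z)=Z\ot_{H^\natural}P$. Hence $\M(Z)$ is para-cocyclic.

All structure maps are colinear. The inner cofaces and codegeneracies are $H$--linear, since those of $Z$ commute with the diagonal action. By cofreeness, $\tau$ is linear if $\bar\tau=(\epsilon\ot\id)\tau$ is, and
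\begin{align*}
\bar\tau((a\ot z)h)
&=t(z)\big(h_{(3)}\ot\cdots\ot h_{(n+2)}\ot h_{(2)}S^{-1}(h_{(1)})S^{-1}(a)h_{(n+3)}\big)\\
&=\bar\tau(a\ot z)\,h .
\end{align*}
Finally, $\tau^{n+1}(a\ot z)=a_{(1)}\ot zS^{-1}(a_{(2)})$ and $\varsigma(a\ot z)=a_{(1)}\ot za_{(2)}$. These maps are mutually inverse.
\end{proof}

\begin{prop}\label{adjoint}
The functor $\M$ is right adjoint to the functor $\E\mapsto C_*(H,\E)$ from coefficient complexes to right $H^\natural$--modules.
\end{prop}
\begin{proof}
The $H^{\ot n+1}$--linear maps $\E_n\ot_HH^{\ot n+1}\to Z_n$ correspond to the $H$--linear maps $f:\E_n\to Z_n$, and hence to the aYD maps $\E_n\to H\ot Z_n$. Compatibility with inner cofaces and codegeneracies is the same condition on both sides. Compatibility with the cyclic operators reads, on the two sides,
\[
f(\tau m_{(0)})\,m_{(-1)}^{[n]}=tf(m),\qquad
f(\tau m)=t\big(f(m_{(0)})\big)\,S^{-1}(m_{(-1)})^{[n]}.
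\]
Each follows from the other by substitution, since $h_{(2)}S^{-1}(h_{(1)})=\epsilon(h)=S^{-1}(h_{(2)})h_{(1)}$.
\end{proof}

Tensoring the counit of this adjunction with $X^\natural$ gives a natural map of cocyclic modules
\begin{equation}\label{Phi}
\Phi:C_*(X,\M(Z))\to Z\ot_{H^\natural}X^\natural,\qquad
(a\ot z)\ot\mathbf x\mapsto\epsilon(a)\,z\ot\mathbf x .
\end{equation}
For $Z=Z(Y)$ the target is $\CM_*(X,Y)$. So $\M(Y)$ is universal among the coefficient complexes whose Hopf cyclic theory maps to Kaygun's in this way.

\section{The comparison theorem}\label{comparison}

\begin{defn}
An $H$--module coalgebra $X$ is \emph{principal} if it is projective as an $H$--module and the map $H\ot X\to X\ot X$, $h\ot x\mapsto hx_{(1)}\ot x_{(2)}$, is injective.
\end{defn}

Examples are $H$ itself, any Hopf algebra containing $H$ and projective over it, and the span of a free $G$--set when $H=k[G]$. By Schneider \cite[Theorem II]{Sch}, these conditions characterize the faithfully coflat Galois coextensions. We need only the following form of the existence of a strong connection.

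\begin{lem}\label{omega}
If $X$ is principal, there is a linear map $\omega:X\ot X\to H$ with
\[
\omega(hx\ot gx')=h\,\omega(x\ot x')S(g),\qquad \omega(x_{(1)}\ot x_{(2)})=\epsilon(x)1 .
\]
\end{lem}
\begin{proof}
Projectivity gives an $H$--linear map $\gamma:X\to H$ with $\epsilon\gamma=\epsilon$. Injectivity gives a linear map $\omega_0$ with $\omega_0(hx_{(1)}\ot x_{(2)})=\epsilon(x)h$. Put
\[
\omega_1(x\ot x')=c_{(1)}\,\omega_0\big(S(c_{(2)})x_{(2)}\ot x'\big),\qquad c=\gamma(x_{(1)}).
\]
Then $\omega_1$ is $H$--linear in $x$, and $\omega_1(x_{(1)}\ot x_{(2)})=\epsilon(x)1$. Since $x_{(1)}\ot gx_{(2)}=S(g_{(1)})(g_{(2)}x)_{(1)}\ot(g_{(2)}x)_{(2)}$, we also have $\omega_1(x_{(1)}\ot gx_{(2)})=\epsilon(x)S(g)$. Now put
\[
\omega(x\ot x')=\omega_1\big(x\ot S^{-1}(c_{(1)})x'_{(1)}\big)S(c_{(2)}),\qquad c=\gamma(x'_{(2)}).
\]
The first identity follows from the linearity of $\omega_1$ and $\gamma$. The second follows from the formula for $\omega_1(x_{(1)}\ot gx_{(2)})$.
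\end{proof}

Write $[n]=\{0,\dots,n\}$ and $[-1]=\emptyset$. Let $\delta_i:[n]\to[n+1]$ be the increasing injection which omits $i$.

\begin{lem}\label{homotopy}
Let $V$ be a cosimplicial vector space. Suppose we are given operators $R_A$ on $V_n$, for all $n$ and all $A\subseteq[n]$, such that
\begin{equation}\label{R}
R_\emptyset=\id,\qquad R_A\partial_i=\partial_iR_{\delta_i^{-1}(A)} .
\end{equation}
Then the operators $R_{[n]}$ on $V_n$ form a chain map homotopic to the identity.
\end{lem}
\begin{proof}
They commute with the cofaces by \eqref{R}. For $0\le j\le n$ put $s_j=\sigma_jR_{[j]}:V_{n+1}\to V_n$. By \eqref{R} and the cosimplicial identities,
\[
s_j\partial_i=
\begin{cases}
\partial_is_{j-1}& i<j,\\
R_{[j-1]}& i=j,\\
R_{[j]}& i=j+1,\\
\partial_{i-1}s_j& i>j+1 .
\end{cases}
\]
With $b=\sum(-1)^i\partial_i$ and $s=\sum(-1)^js_j$, this gives $sb+bs=\id-R_{[n]}$.
\end{proof}

We now rewrite the source of $\Phi$ so that no position is distinguished.

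\begin{defn}
For an $H$--module coalgebra $X$ let $L_n=(X\ot H)^{\ot n+1}$. We write its elements as cyclic words $[x^0,w^0,\dots,x^n,w^n]$, with indices modulo $n+1$, and say that $w^i$ lies in the $i$-th gap. The structure maps are as follows.
\begin{itemize}
\item The inner coface $\partial_i$ replaces $x^i$ by $x^i_{(1)},1,x^i_{(2)}$.
\item The codegeneracy $\sigma_i$ replaces $w^i,x^{i+1},w^{i+1}$ by $\epsilon(x^{i+1})w^iw^{i+1}$.
\item The operator $t$ moves $x^0,w^0$ to the end.
\end{itemize}
The element $h^{[i]}$ acts by
\[
w^{i-1},\ x^i,\ w^i\ \longmapsto\ w^{i-1}S(h_{(1)}),\ h_{(2)}x^i,\ h_{(3)}w^i .
\]
For $n=0$ this means $[x,w]\mapsto[h_{(2)}x,h_{(3)}wS(h_{(1)})]$.
\end{defn}

As a cocyclic module, $L$ is the degreewise tensor product of $X^\natural$ and the Amitsur complex of the algebra $H$. The antipode identities show that $\partial_i$ and $\sigma_i$ are compatible with the action. So $L$ is a left $H^\natural$--module. Applying $\epsilon$ in every gap gives a surjective map of $H^\natural$--modules $\varphi:L\to X^\natural$.

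\begin{lem}\label{Theta}
For every $Z$ and $X$, the map
\[
\Theta\big((a\ot z)\ot x^0\ot\cdots\ot x^n\big)=z\ot[x^0,1,\dots,x^{n-1},1,x^n,a]
\]
is an isomorphism of cocyclic modules $C_*(X,\M(Z))\to Z\ot_{H^\natural}L$, and $\Phi=(\id\ot\varphi)\Theta$.
\end{lem}
\begin{proof}
For $0\le i\le n$ let $L^i\subseteq L_n$ be spanned by the words with $w^i=\dots=w^{n-1}=1$. Then $L^n=L_n$, and $L^0\cong H\ot X^{\ot n+1}$. The subspace $L^0$ is stable under the diagonal action, which on it is
\[
h(a\ot\mathbf x)=h_{(3)}aS(h_{(1)})\ot h_{(2)}\mathbf x .
\]

For any left $H$--module $W$, the map $H\ot W\to W\ot H$, $h\ot u\mapsto h_{(1)}u\ot h_{(2)}$, is bijective. Apply this to the module formed by the letters $w^{i-1},x^i$. It shows that $h\ot\ell\mapsto h^{[i]}\ell$ is a bijection $H\ot L^i\to L^{i+1}$ for $i<n$. Hence the action gives a bijection $(H^{\ot n}\ot1)\ot L^0\to L_n$. Also $H^{\ot n+1}$ is the free right module on $H^{\ot n}\ot1$ over the diagonal copy of $H$. Therefore
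\[
L_n\cong H^{\ot n+1}\ot_HL^0 .
\]

It follows that $Z_n\ot_{H^{\ot n+1}}L_n$ is the quotient of $H\ot Z_n\ot X^{\ot n+1}$ by the relations
\[
a\ot zh\ot\mathbf x=h_{(3)}aS(h_{(1)})\ot z\ot h_{(2)}\mathbf x .
\]
On the other hand, $C_n(X,\M(Z))$ is the quotient by
\[
S(h_{(3)})ah_{(1)}\ot zh_{(2)}\ot\mathbf x=a\ot z\ot h\mathbf x .
\]
Substituting $S(h_{(3)})ah_{(1)}\ot h_{(2)}$ for $a\ot h$ turns the first relation into the second. Substituting $h_{(3)}aS(h_{(1)})\ot h_{(2)}$ turns the second into the first. So $\Theta$ is well defined and bijective.

The map $\Theta$ visibly commutes with the inner cofaces and the codegeneracies. For the cyclic operator,
\begin{align*}
\Theta t\big((a\ot z)\ot\mathbf x\big)
&=t(z)\ot S^{-1}(a_{(3)})^{[n]}\,[x^1,1,\dots,x^n,1,a_{(1)}x^0,a_{(2)}]\\
&=t(z)\ot[x^1,1,\dots,x^n,a_{(5)},S^{-1}(a_{(4)})a_{(1)}x^0,S^{-1}(a_{(3)})a_{(2)}]\\
&=t(z)\ot[x^1,1,\dots,x^n,a,x^0,1]
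\;=\;t\Theta\big((a\ot z)\ot\mathbf x\big).
\end{align*}
For $n=0$ the only gap in the second line contains $S^{-1}(a_{(3)})a_{(2)}a_{(5)}$, and the conclusion is the same. The formula for $\Phi$ is immediate from \eqref{Phi}.
\end{proof}

\begin{thm}\label{main}
Let $B\to H$ be a map from a bialgebra to a Hopf algebra with bijective antipode, for instance the identity of $H$. Let $Y$ be an arbitrary $B$--module/comodule. For every principal $H$--module coalgebra $X$, the map of cocyclic modules
\[
\Phi:C_*(X,\M(Y))\longrightarrow\CM_*(X,Y)
\]
is a homotopy equivalence of Hochschild complexes. Hence it induces isomorphisms in Hochschild, cyclic and periodic cyclic cohomology.

In the two cases of Proposition~\ref{envelope}, we also have
\[
HC^*_{\CM}(X,Y)\cong HC^*_H(H\ot_BX,\M(Y))
\]
for every $B$--module coalgebra $X$ such that $H\ot_BX$ is principal. This includes $X=B$.
\end{thm}
\begin{proof}
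By Lemmas~\ref{tensor} and~\ref{Theta}, we must show that
\[
\id\ot\varphi:Z\ot_{H^\natural}L\to Z\ot_{H^\natural}X^\natural
\]
is a homotopy equivalence for $Z=Z(Y)$. We show it for every $Z$.

Choose $\omega$ as in Lemma~\ref{omega}. Define two maps $X\ot H\ot X\to H$ by
\[
\theta_0(x,w,x')=\epsilon(x)\epsilon(x')w,\qquad
\theta_1(x,w,x')=\epsilon(w)\,\omega(x\ot x').
\]
Both satisfy
\begin{align}
\theta\big(h_{(1)}x,\ h_{(2)}wS(g_{(1)}),\ g_{(2)}x'\big)&=h\,\theta(x,w,x')S(g),\label{th1}\\
\theta(x_{(1)},1,x_{(2)})&=\epsilon(x)1 .\label{th2}
\end{align}
For $A\subseteq[n]$, let $\chi$ be the indicator function of $A$. Define $R_A$ on $L_n$ by the simultaneous substitutions
\[
x^i\mapsto x^i_{(2)},\qquad
w^i\mapsto\theta_{\chi(i)}\big(x^i_{(3)},\,w^i,\,x^{i+1}_{(1)}\big)\qquad(0\le i\le n).
\]
Then $R_\emptyset=\id$, and $R_A$ is $H^{\ot n+1}$--linear by \eqref{th1}.

The coface $\partial_i$, for $0\le i\le n+1$, splits one letter $x$ into $x_{(1)},1,x_{(2)}$. The new gap has number $i$, and the old gap $j$ receives the number $\delta_i(j)$. By \eqref{th2}, either choice of $\theta$ leaves $1$ in the new gap. Coassociativity now gives $R_A\partial_i=\partial_iR_{\delta_i^{-1}(A)}$, which is \eqref{R}.

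Next define $\bar R_A$ on $X^{\ot n+1}$ by replacing each $x^i$ with $x^i_{(2)}$ and inserting the scalar $\epsilon\theta_{\chi(i)}(x^i_{(3)},1,x^{i+1}_{(1)})$ for each $i$. Then $\bar R_A\varphi=\varphi R_A$. Since $\varphi$ is surjective, the $\bar R_A$ are also $H^{\ot n+1}$--linear and satisfy \eqref{R}.

Finally, $R_{[n]}$ depends on each $w^i$ only through $\epsilon(w^i)$. So $R_{[n]}=\psi\varphi$ for a unique map $\psi:X^{\ot n+1}\to L_n$. By surjectivity of $\varphi$ again, $\psi$ is $H^{\ot n+1}$--linear, commutes with all cofaces, and satisfies $\varphi\psi=\bar R_{[n]}$.

All these maps are linear over $H^{\ot n+1}$, so they can be tensored with $Z_n$. Thus $\id\ot\psi$ is a chain map. Its composites with $\id\ot\varphi$ are $\id\ot R_{[n]}$ and $\id\ot\bar R_{[n]}$. Both are homotopic to the identity by Lemma~\ref{homotopy}. This proves the first assertion, and the second follows from Proposition~\ref{envelope}.
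\end{proof}

Let $M^q(Y)$ be the $q$-th cohomology of the cosimplicial aYD module $\M(Y)$. It is an ordinary SaYD module.

\begin{cor}\label{spectral}
Let $X$ be principal and $Y$ arbitrary.
\begin{enumerate}
\item[(a)] There is a first quadrant spectral sequence
\[
E_2^{p,q}=HH^p_H(X,M^q(Y))\Longrightarrow HH^{p+q}_{\CM}(X,Y).
\]
For $X=H$ it has $E_2^{p,q}=\Cotor^p_H(k,M^q(Y))$.
\item[(b)] If $M^q(Y)=0$ for all $q>0$, then $HC^*_{\CM}(X,Y)\cong HC^*_H(X,M^0(Y))$.
\item[(c)] If $B=H$ and $Y$ is stable, then, with $N$ as in Lemma~\ref{low},
\[
M^0(Y)=\{m\in H\ot Y:\ (\Delta\ot\id-\id\ot\rho)(m)\in H\ot N\}.
\]
\end{enumerate}
\end{cor}
\begin{proof}
(a) By the Eilenberg--Zilber theorem, $HH^*_H(X,\M(Y))$ is the cohomology of the double complex $\M(Y)_q\ot_HX^{\ot p+1}$. The module $X^{\ot p+1}$ is projective because $X$ is. So taking cohomology in the $q$ direction gives $M^q(Y)\ot_HX^{\ot p+1}$.

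(b) If $\partial_0m=\partial_1m$ for $m\in\M(Y)_0$, then $\partial_0\tau m=\tau\partial_1m=\tau\partial_0m=\partial_0m$, so $\tau m=m$. All composites of cofaces $\M(Y)_0\to\M(Y)_n$ agree on $M^0(Y)$. Since $\tau\partial_0$ is the last coface, they define a map of coefficient complexes from the constant complex $M^0(Y)$ to $\M(Y)$. The induced map of cocyclic modules is bijective on Hochschild cohomology, by the spectral sequence in (a).

(c) In $H\ot Z(Y)_1$ we have
\[
\partial_0(a\ot y)=a\ot(1\ot y),\qquad
\partial_1(a\ot y)=a_{(1)}\ot\big(y_{(-1)}S^{-1}(a_{(2)})\ot y_{(0)}\big).
\]
The automorphism $a\ot z\mapsto a_{(1)}\ot za_{(2)}^{[1]}$ carries these to the classes of $\Delta(a)\ot y$ and $a\ot\rho(y)$.
\end{proof}

\section{Limits of the comparison}\label{limits}

The hypothesis on $X$ cannot be dropped, whatever coefficient complex is used.

\begin{thm}\label{sharp}
Let $B=H$ and let $Y$ be stable. The following are equivalent.
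\begin{enumerate}
\item[(a)] $Y$ is aYD.
\item[(b)] There is a coefficient complex $\E$ with $HC^0_{\CM}(X,Y)\cong HC^0_H(X,\E)$, naturally on the category of all $H$--module coalgebras $X$.
\end{enumerate}
\end{thm}
\begin{proof}
If $Y$ is aYD, then $t$ preserves $H^+\T_n$, so $\CM_*(X,Y)=C_*(X,Y)$.

Assume that $Y$ is not aYD. Let $V$ and $W$ be two copies of the left module $H$, and let $U=V\ot W$. Let $X'=ke\oplus V\oplus W$ and $X=X'\oplus U$ be the corresponding subcoalgebras of the tensor coalgebra on $V\oplus W$. Thus $e$ is an invariant group-like element, $V$ and $W$ are primitive, and
\[
\Delta(vw)=e\ot vw+v\ot w+vw\ot e .
\]
We show that $X'\subset X$ induces a surjection on $HC^0_H(-,\E)$ for every $\E$, but not on $HC^0_{\CM}(-,Y)$. This contradicts (b). Recall that $HC^0=\ker(\partial_0-\partial_1)$.

Let $\xi\in\E_0\ot_HX$ be a cocycle. Applying the codegeneracy of $\E$ to $\partial_0\xi=\partial_1\xi$ shows that $\xi$ is a cocycle of $C_*(X,\E_0)$. In that complex, the $V\ot W$ component of $\partial_0\xi$ is the $U$ component of $\xi$. The $V\ot W$ component of $\partial_1\xi$ is zero, because $\Delta$ has no component in $W\ot V$. Hence $\xi\in\E_0\ot_HX'$. It is a cocycle there, since $X'$ is a direct summand of the module $X$.

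By Lemma~\ref{low} there is a nonzero element $z\in N\subseteq Y\ot_HU\subseteq\CM_0(X,Y)$. The space $\CM_1(X,Y)$ is the direct sum of components indexed by pairs of summands of $X$. Its $V\ot W$ component is $Z(Y)_1$, in which $z$ vanishes. So $\partial_0z=z'+tz'$, where $z'$ is the copy of $z$ in the component $ke\ot U$. Since $t^2=\id$, we get $\partial_1z=t\partial_0z=\partial_0z$. Thus $z$ is a cocycle which does not come from $X'$.
\end{proof}

Proposition~\ref{envelope} also fails for general bialgebras, already for $X=B$ and $Y=k$.

\begin{prop}
Let $B=k\langle g,p\rangle$ be the free algebra with $g$ group-like and $p$ primitive. Let $H=k\langle g^{\pm1},p\rangle$ be its Hopf envelope. Then $HH^1_{\CM}(B,k)\to HH^1_{\CM}(H,k)$ is not surjective. Consequently $HH^1_{\CM}(X,k)$ is not naturally isomorphic to any functor of $H\ot_BX$, even when $H\ot_BX$ is required to be principal.
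\end{prop}
\begin{proof}
On any $H$--module the coinvariants of $B$ and of $H$ agree, and $k$ is SaYD over $H$. So $\CM_*(H,k)=C_*(H,k)$. In degree $1$ this is $H$, by $u\ot v\mapsto S(u)v$, and $HH^1$ is the space of primitive elements.

The image of $\CM_1(B,k)$ is spanned by monomials in $k\langle g^{-1},p\rangle\cdot k\langle g,p\rangle$. Such a monomial of the form $g^ipg^j$ has $i\le0$ or $j\ge0$. So the primitive element $gpg^{-1}$ is not in the image.

For the last statement, the inclusion $B\to H$ induces an isomorphism $H\ot_BB\to H\ot_BH=H$.
\end{proof}

\section{Computations}\label{computations}

In this section $B=H$ and $Y$ is stable. The first lemma refines the quotient method of \cite[Lemma 5.2]{K1}; compare also \cite[\S2.1]{HKR}.

\begin{lem}\label{quot}
Let $J$ be a Hopf ideal with $S(J)=J$, $YJ=0$ and $N=J\ot Y$. Put $\bar H=H/J$. Then $Y$ is SaYD over $\bar H$, and $Z(Y)$ is the Hopf cyclic module of $\bar H$ with coefficients in $Y$. Moreover
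\[
M^q(Y)=\Cotor^q_{\bar H}(k,H\ot Y)
\]
for the coaction $a\ot y\mapsto y_{(-1)}S^{-1}(a_{(2)})\ot a_{(1)}\ot y_{(0)}$.
\end{lem}
\begin{proof}
For $n\ge1$, the right module $Z(Y)_n$ is generated by the elements $\partial_0^{n-1}(y\ot1\ot1)$. The map $\partial_0^{n-1}$ commutes with the action in the last position. As $J\ot Y\subseteq N$ and $J$ is an ideal, $J$ acts by zero in the last position. Using $t$, it acts by zero in all positions. The same holds for $n=0$, since $YJ=0$. Lemma~\ref{tensor} gives $Z(Y)=\CM_*(\bar H,Y)$. The inclusion $N\subseteq J\ot Y$ says that $Y$ is aYD over $\bar H$, which proves the first assertions.

Identify $\M(Y)_n$ with $\bar H^{\ot n}\ot(H\ot Y)$ through the elements $a\ot(y\ot1\ot h^1\ot\cdots\ot h^n)$. Then $\partial_0$ inserts $1$, and $\partial_i$ applies $\Delta$ to $h^i$ for $1\le i\le n$. The last coface $\tau\partial_0$ is the stated coaction. This is the cobar complex.
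\end{proof}

If $Y$ is SaYD, we can take $J=0$. The comodule $H\ot Y$ is then cofree, so $M^q(Y)=0$ for $q>0$, and $M^0(Y)\cong Y$ by Corollary~\ref{spectral}(c). Thus Theorem~\ref{main} recovers the cohomological identification in \cite[Theorem 4.4]{K1}.

\subsection{Quantum enveloping algebras}

Let $\mathfrak g$ be a simple complex Lie algebra of rank $r$, and let $q\in\mathbb C^\times$ not be a root of unity. Let $H=U_q(\mathfrak g)$, with generators $E_i,F_i,K_i^{\pm1}$, where $K_i$ is group-like and
\[
\Delta E_i=1\ot E_i+E_i\ot K_i,\qquad \Delta F_i=K_i^{-1}\ot F_i+F_i\ot1 .
\]
Fix $j$ and write $E,F,K$ for $E_j,F_j,K_j$. Let $Y$ be the copy of $U_qsl(2)$ they generate, with coaction $\Delta$ and trivial action. In \cite[\S6.2]{K1} this example is expressed through another bialgebra cyclic cohomology group. Let $\bar H=\mathbb C[(\mathbb Z/2)^r]$ be the quotient of $H$ defined by $E_i=F_i=0$ and $K_i^2=1$.

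\begin{prop}
For every principal $X$ we have $HC^*_{\CM}(X,Y)\cong HC^*_H(X,H\Box_{\bar H}Y)$. The group $HC^n_{\CM}(H,Y)$ is zero for odd $n$. For even $n$ it is isomorphic to the span of the monomials $E^aF^bK^c$ with $b\equiv c \pmod 2$.
\end{prop}
\begin{proof}
Let $J$ be the ideal generated by $E$. It contains $[E,F]$, hence $K^2-1$. Conjugation by $K^2$ shows that it contains $E_i$ and $F_i$ when $i=j$ or $i$ is adjacent to $j$. The Dynkin diagram is connected, so repeating this gives $H/J=\bar H$. Since $\bar H$ is commutative and cocommutative, every $D(y,h)$ lies in $J\ot Y$. Hence $N\subseteq J\ot Y$.

The action on $Y$ is trivial, so $N$ is an $H$--bimodule through the first factor. It contains
\[
D(y,K)=y_{(1)}\ot y_{(2)}-K^{-1}y_{(1)}K\ot y_{(2)}.
\]
Therefore it contains each component of $\Delta(y)$ whose first factor has nonzero weight. For $y=E^{a+1}F^bK^c$, the component with the weight of $E$ is
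\[
\sum_{s\ge0}\lambda_s\,E^{s+1}F^sK^{c-b+s}\ot E^{a-s}F^{b-s}K^{c+s+1}.
\]
Here $\lambda_0\ne0$ because $q$ is not a root of unity. Induction on $a+b$ gives $J\ot Y\subseteq N$.

So Lemma~\ref{quot} applies. As $\bar H$ is cosemisimple, $M^q(Y)=0$ for $q>0$. The first assertion now follows from Corollary~\ref{spectral}(b) and (c). The Hochschild cohomology of $Z(Y)$ is the space of $\bar H$--coinvariants of $Y$, in degree $0$. The monomial $E^aF^bK^c$ has degree $K^{c-b}$, and Connes' exact sequence finishes the proof.
\end{proof}

\subsection{Functions on a finite group}

Let $H=k^G$ for a finite group $G$, with minimal idempotents $e_g$. A module/comodule is a graded space $Y=\bigoplus_xY_x$, where $Y_x=Ye_x$, together with an unrelated right action of $G$ given by $\rho(y)=\sum_ge_g\ot y\cdot g$. It is stable if $(y\cdot g)_g=y_g$ for all $y$ and $g$. For $x,v\in G$ put
\[
Y_{\ne x}=\bigoplus_{x'\ne x}Y_{x'},\qquad W_x(v)=Y_{\ne v^{-1}xv}\cdot v^{-1}.
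\]
Consider the \v Cech complex of this arrangement of subspaces,
\[
\check C^n_x=\prod_{(v_0,\dots,v_n)\in G^{n+1}}Y\big/\big(W_x(v_0)+\dots+W_x(v_n)\big),
\]
in which $\partial_i$ omits $v_i$. The group $G$ acts on $\check C=\bigoplus_x\check C_x$ by $(sf)(sxs^{-1},s\mathbf v)=f(x,\mathbf v)\cdot s^{-1}$.

\begin{prop}\label{cech}
For every stable $Y$, the Hochschild complex of $\CM_*(H,Y)$ is isomorphic to $\check C^G$.
\end{prop}
\begin{proof}
View $\T_n$ as the space of functions $f:G^{n+1}\to Y$. Put $x=g_0\cdots g_n$ and $v_i=(g_{i+1}\cdots g_n)^{-1}$, so that $v_n=1$. The subspace $H^+\T_n$ is defined by the conditions $f(\mathbf g)\in Y_{\ne x}$. Also
\[
(t^{n-i}f)(g_0,\dots,g_n)=f(g_{i+1},\dots,g_n,g_0,\dots,g_i)\cdot v_i^{-1}.
\]
So $t^{n-i}H^+\T_n$ is defined by the conditions $f(\mathbf g)\in W_x(v_i)$. By \eqref{stable}, restriction to the tuples with $v_n=1$ identifies $(\check C^n)^G$ with $\CM_n(H,Y)$.

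The inner coface $\partial_i$ multiplies $g_i$ and $g_{i+1}$, which omits $v_i$. The last coface is
\[
(\partial_{n+1}f)(g_0,\dots,g_{n+1})=f(g_{n+1}g_0,g_1,\dots,g_n)\cdot g_{n+1}.
\]
By invariance under $s=g_{n+1}$, it omits $v_{n+1}$.
\end{proof}

The last result shows that complexes of coefficients are necessary, even for $X=H$ and for semisimple, commutative and cocommutative $H$.

\begin{thm}
Let $k$ have characteristic zero, let $m\ge5$ be odd, and let $H=k^G$ with $G$ cyclic of order $2m$. There is a stable $Y$ of dimension $m-1$ with
\[
HH^{m-3}_{\CM}(H,Y)\ne0\qquad\text{and}\qquad M^{m-3}(Y)\ne0 .
\]
In contrast, $HH^p_H(H,M)=0$ for every SaYD module $M$ and every $p>0$.
\end{thm}
\begin{proof}
The last statement holds because $H$ is cosemisimple. By Corollary~\ref{spectral}(a), the statement on $M^{m-3}(Y)$ then follows from that on $HH^{m-3}_{\CM}$.

Write $G=\Gamma\times\{1,z\}$ with $|\Gamma|=m$, and let $v\mapsto\bar v$ be the projection to $\Gamma$. Let $Y$ be the quotient of $k[\Gamma]$ by the sum of the elements of $\Gamma$. Let $G$ act on it by translation through $\Gamma$. Let $Y_z$ be the line spanned by the class of $1$, let $Y_1$ be any complement, and let the other components be zero. Then $Y$ is stable, since $1$ and $z$ act trivially. The subspace $W_1(v)$ is spanned by the class of $\bar v^{-1}$.

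For $c\in\Gamma$ let $\Sigma_c$ be the full simplex on the vertices $\{v\in G:\bar v^{-1}\ne c\}$, and let $\Sigma=\bigcup_c\Sigma_c$. The component of $\check C_1$ at a tuple $\mathbf v$ is spanned by those $c$ for which $\mathbf v$ lies in $\Sigma_c$. The only relation is that their sum is zero. So there is a $G$--equivariant exact sequence of ordered cochain complexes
\[
0\to C^*(\Sigma)\to\bigoplus_{c\in\Gamma}C^*(\Sigma_c)\to\check C^*_1\to0 .
\]
The middle term has no cohomology in positive degrees.

The map $v\mapsto\bar v^{-1}$ sends $\Sigma$ onto the boundary of the simplex with vertex set $\Gamma$. It is a homotopy equivalence, since its composite with a section is contiguous to the identity. Hence $H^{m-3}(\check C_1)\cong H^{m-2}(\Sigma)\cong k$. The group $G$ acts on this line by the signs of the translations of $\Gamma$, and these are trivial because $m$ is odd. Taking invariants is exact in characteristic zero, so Proposition~\ref{cech} gives $HH^{m-3}_{\CM}(H,Y)\ne0$.
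\end{proof}

\end{document}
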